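# Peakompactons: Stability, radiation and sharp fronts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peakompactons are the peaked, compactly supported traveling waves of the $K^\#(n,m)$ equations $u_t+u^nu_x+(|u_x|^{m-1}u_x)_{xx}=0$. We determine their nonlinear stability for all $m>1$ and $n\ge1$. First, weak solutions are constructed for arbitrary finite-energy data. If $n<3m+1$, these solutions are global, and peakompactons are orbitally and asymptotically stable. For perturbations that decay exponentially on the right, the convergence is exponential in time. If the perturbation vanishes far to the right, the solution keeps a sharp leading front, which locks onto the edge of the limiting wave. If $n\ge3m+1$, the borderline case included, peakompactons are unstable. The proofs use a relative energy inequality that tolerates the loss of dispersion at the crest and edges, and an exact virial identity for the linearized flow. As an example, we show that a peakompacton survives overtaking a much slower one and loses no speed.

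## 1. Introduction

A *peakompacton* is a traveling wave that vanishes outside a bounded interval and has unbounded curvature at its crest. Christov, Kress & Saxena [1] constructed these waves exactly, simulated their collisions, and left their stability open. Before stating our answer, we recall where the question comes from.

### 1.1. Motivating example: Compact pulses in dispersive continua

In the theory of Rubin *et al.* [2], a material length scale makes a continuum dispersive. When this length depends on the deformation, one obtains, after normalization,

$$u_t+u^nu_x+[(u_x)^3]_{xx}=0.$$

Here $n=1$ describes acoustic waves [3] and $n=2$ describes shear waves [4]. Both equations have compact pulses. However, the coefficient of $u_{xxx}$ vanishes at the crest of a pulse, at its edges and everywhere outside it. The stability theory of the Korteweg–de Vries (KdV) equation therefore does not apply. Even the existence of a solution starting near a pulse requires proof.

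### 1.2. $K^\#(n,m)$: Finite-energy solutions and their stability

Both models belong to the hierarchy introduced by Christov [5], which we write as

$$u_t+q_x=0,\qquad q=w_x+f(u),\qquad w=\phi(u_x),\tag{1}$$

where $\phi(v)=|v|^{m-1}v$ and $f(u)=u^{n+1}/(n+1)$. Throughout, $m>1$ and $n\ge1$, and $u^n$ means $|u|^n$ if $n$ is not an integer. For odd $m$, Eq. (1) is exactly the equation of Ref. [1]. For other $m$, it is the extension with an odd flux $\phi$.

Let $p=m+1$, $p'=p/m$ and $F(u)=\int_0^uf$. The energy, momentum and action are

$$H=\int\mathcal H,\quad \mathcal H=\frac{|u_x|^p}{p}-F(u),\qquad P=\frac12\int u^2,\qquad S_c=H+cP.$$

They are defined on the space $X$ with norm $\|u\|_2+\|u_x\|_p$. The peakompacton of speed $c>0$ is $U_c(x-ct)$. Its profile is even, positive for $|x|<\xi_0(c)$ and zero elsewhere, and it satisfies [1,5]

$$[\phi(U_c')]'=cU_c-f(U_c),\qquad \frac mp|U_c'|^p=\frac c2U_c^2-F(U_c).\tag{2}$$

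Set $\psi(x)=1/(1+e^{-x})$, so that $|\psi''|\le\psi'\le\psi$. We call $u$ an *admissible solution* on $[0,T)$ if the following hold.

1. The map $t\mapsto u(t)\in X$ is weakly continuous, and $H(u(t))\le H(u_0)$, where $u_0=u(0)$.
2. Equation (1) holds in distributions, and $\sup_{x_0}\int_0^t\int_{x_0}^{x_0+1}w_x^2<\infty$ for $t<T$.
3. There is a set of *good times*, of full measure and containing $0$, such that

$$\Big[\int\Psi\mathcal H\Big]_s^t\le\int_s^t\!\!\int\Big[\Psi_t\mathcal H-\Psi_x\big(\tfrac32q^2-f(u)q\big)-\Psi_{xx}wq\Big]\tag{3}$$

for all good $s$, all $t>s$ and all weights $\Psi=\psi(\lambda(x-x_0-\sigma t))$ with $\lambda>0$.

Smooth decaying solutions and peakompactons satisfy (3) with equality. The definition is invariant under the scaling symmetry of Eq. (1). We denote the leading front by $\zeta(t)=\sup\operatorname{supp}u(t)$.

**Theorem 1.** *Let $u_0\in X$.*

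*(a) If $n<3m+1$, a global admissible solution exists. For any $n$ and any $K>\|u_0\|_\infty$, there is an admissible solution that is either global or exists until $\|u(t)\|_\infty=K$.*

*(b) If $\zeta(0)<\infty$, every admissible solution has $\zeta(t)<\infty$ for as long as it exists.*

**Theorem 2.** *Let $n<3m+1$, $0<\sigma<c$ and $\eta>0$. There is $\delta>0$ such that every global admissible solution with $\|u_0-U_c\|_X\le\delta$ has the following properties.*

*(a) $\inf_y\|u(t)-U_c(\cdot-y)\|_X\le\eta$ for all $t\ge0$.*

*(b) There are a speed $c_+$ with $|c_+-c|\le\eta$ and a function $y(t)$ with $y(t)/t\to c_+$ such that*

$$\|u(t)-U_{c_+}(\cdot-y(t))\|_{X(x>\sigma t)}\to0\qquad(t\to\infty).$$

*(c) If $\int_0^\infty e^{\theta x}(u_0^2+|u_0'|^p)<\infty$ for some $\theta>0$, one can take $y(t)=c_+t+y_+$, and the norm in (b) is $O(e^{-\lambda t})$ for some $\lambda>0$.*

*(d) If $\zeta(0)<\infty$, then $\zeta(t)=c_+t+y_++\xi_0(c_+)+O(e^{-\lambda t})$ for some $\lambda>0$.*

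**Theorem 3.** *Let $n\ge3m+1$ and $c>0$. There is $\eta>0$ such that, for all $\theta\ne1$ close to $1$, no admissible solution with $u_0=\theta U_c$ stays within $X$-distance $\eta$ of the translates of $U_c$ for all $t\ge0$.*

By Theorem 1(a), there are solutions that actually leave this neighborhood in finite time. The two physical models, $K^\#(1,3)$ and $K^\#(2,3)$, fall under Theorem 2. We do not claim that admissible solutions are unique; Theorems 2 and 3 apply to all of them.

### 1.3. Relationship to earlier work on compactons and solitons

The threshold was predicted by Bender *et al.* [6], who studied a larger family containing Eq. (1) for odd $m$. Extending Dey & Khare [7], they used scaling, a bound on the energy, and a linear analysis that assumes a single negative direction. Their criterion reduces to $n<3m+1$. They did not address the initial-value problem or the long-time behavior.

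Rigorous results exist for neighboring compacton equations. For a member of the Cooper–Shepard–Sodano family [8], Germain, Harrop-Griffiths & Marzuola proved variational properties [9] and local existence under a condition on the decay at the edges [10]. Hakkaev, Ramadan & Stefanov [11] determined spectral stability for that model. Villatoro [12] recently computed the spectrum of the self-adjoint factor of the linearization for another gradient-power equation, while stressing that this does not give stability. Degenerate dispersion can also cause ill-posedness in Sobolev spaces [13]. We know of no earlier existence or nonlinear stability theorem for Eq. (1) with $m>1$ and general finite-energy data.

For the generalized KdV equations ($m=1$), the corresponding stability theory is due to Bona, Souganidis & Strauss [14], Pego & Weinstein [15] and Martel & Merle [16–18]. We borrow several ideas:

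- Kato's local smoothing [19], used for difference schemes in Ref. [20];
- the compactness argument of Cazenave & Lions [21];
- the relative energy method [22];
- monotonicity along lines and reduction to a Liouville theorem [16];
- Martel's dual virial functional [23];
- local energy estimates for finite propagation speed [24].

The main new difficulty is that the nonlinear terms dominate the linearized dispersion near the crest and edges, however small the perturbation is. Lemma 2 below is designed for this.

Below, $C$ and $\kappa$ are positive constants that may change from line to line, and $\asymp$ means comparable up to such constants.

## 2. Construction of finite-energy solutions

The purpose of this section is to prove Theorem 1. Differentiating $|u|^{1+2/p'}$ and using Hölder's inequality gives, on the line or a half-line,

$$\|u\|_\infty^{3m+1}\le C\|u_x\|_p^p\,\|u\|_2^{2m}.\tag{4}$$

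### 2.1. Momentum balance and the leading front

Under condition 2, $u\in L^2_tH^1_{\rm loc}$ and $u_t\in L^2_tH^{-1}_{\rm loc}$. Hence Eq. (1) may be tested with $\Xi u$, for a weight $\Xi$ that is $C^2$ in $x$ and Lipschitz in $t$. Since $u_xw_x=(|w|^{p'}/p')_x$, we find

$$\frac{d}{dt}\int\frac{\Xi u^2}{2}=\int\Big[\frac{\Xi_tu^2}{2}+\Xi_x\Big(uf-F-\frac{2m+1}{p}|u_x|^p\Big)-\Xi_{xx}uw\Big].\tag{5}$$

As $|uw|\le|u|^p+|u_x|^p$, this identity extends from compactly supported weights to bounded weights with bounded derivatives. Thus $P$ is conserved. It follows that $u$ is continuous in time with values in $L^2$ and, by (4), in $L^\infty$.

**Lemma 1.** *Suppose that $\zeta(t_0)\le x_0$, and that $|u|^n\le\sigma/2$ in the region $\Omega=\{x>x_0+\sigma(t-t_0),\ t_0<t<t_1\}$, where $\sigma>0$. Then, for some $\theta=\theta(m)>0$,*

$$\zeta(t)\le x_0+\sigma(t-t_0)+C_\sigma\Big(\iint_\Omega|u|^p\Big)^\theta,\qquad t_0\le t\le t_1.$$

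*Proof.* For $b\ge0$, let $\Omega_b$ be $\Omega$ shifted to the right by $b$, and put $Z(b)=\iint_{\Omega_b}|u|^p$. Let $\chi$ increase from $0$ to $1$ on $[0,1]$, with $\chi'$ the $p$th power of a smooth bump. Then $|\chi''|^p\le C(\chi')^m$.

Take $\Xi=\chi((x-x_0-b-\sigma(t-t_0))/l)$ in (5). Young's inequality gives $|\Xi_{xx}uw|\le\Xi_x|u_x|^p+Cl^{-p-1}|u|^p$, so

$$\sup_t\int\Xi u^2+\iint\Xi_x(u^2+|u_x|^p)\le C_\sigma l^{-p-1}\iint_{\Omega_b\setminus\Omega_{b+l}}|u|^p.$$

Integrating over all larger values of $b$ yields $\iint_{\Omega_{b+l}}(u^2+|u_x|^p)\le C_\sigma l^{-p}Z(b)$. With $\vartheta=(m-1)/(3m+1)$, Eq. (4) gives, on any half-line,

$$\int|u|^p\le C\Big(\int u^2\Big)^{p\vartheta}\int(u^2+|u_x|^p).$$

Therefore $Z(b+l)\le C_\sigma l^{-p-(p+1)p\vartheta}Z(b)^{1+p\vartheta}$. Stampacchia's lemma [25] states that a nonincreasing $Z\ge0$ with $Z(b+l)\le Cl^{-A}Z(b)^{1+B}$, where $A,B>0$, vanishes at $b=C'Z(0)^{B/A}$. This proves the claim. ∎

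Taking $\sigma$ large proves Theorem 1(b).

### 2.2. An upwind scheme and its limit

Multiply $f$ by a smooth cutoff equal to $1$ on $[-K,K]$, and redefine $F$ accordingly, so that $|F(u)|\le Cu^2$. On a grid of spacing $h$, let $D_\pm$ be the one-sided difference quotients and write $\sum$ for $h\sum_j$. We solve

$$\dot u_j=-D_+q_j,\qquad q_j=D_-w_j+f(u_j),\qquad w_j=\phi(v_j),\qquad v_j=D_+u_j,$$

starting from the cell averages of $u_0$. This is a locally Lipschitz ODE in $\ell^2$.

*Energy and momentum.* Summation by parts gives $\dot H_h=-\frac h2\sum(D_+q)^2\le0$ and

$$\dot P_h=\sum v_{j-1}D_-w_j+\sum\big[v_{j-1}f(u_j)-D_-F(u_j)\big].$$

By convexity, the first sum is at most $\sum D_-(|w|^{p'}/p')=0$. With $\bar u_j=\min(1,|u_j|+|u_{j-1}|)$, the summand of the second is bounded by

$$Ch^{1/p}\,\bar u_j^{\,2-1/p}|v_{j-1}|^{1+1/p}\le Ch^{1/p}\big(\bar u_j^2+|v_{j-1}|^p\big).$$

Hence $\dot P_h\le Ch^{1/p}(1+P_h)$. The discrete solution is thus global. On each interval $[0,T]$, both $P_h$ and $\sum|v|^p$ are bounded, and $\limsup_{h\to0}P_h(t)\le P(u_0)$.

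*Local energy.* Sample a weight $\Psi$ from (3) on the grid, and put $A=D_-\Psi$. Then

$$\frac d{dt}\sum\Psi\mathcal H=\sum\dot\Psi\mathcal H+\sum(\Psi_jq_j+A_jw_{j-1})D_+q_j.$$

We sum by parts, using

$$q_jD_+q_j=\tfrac12D_+(q_j^2)-\frac{(q_{j+1}-q_j)^2}{2h},\qquad -2q_jq_{j-1}=(q_j-q_{j-1})^2-q_j^2-q_{j-1}^2.$$

If $\lambda h\le\log2$, then $hA_j\le\Psi_{j-1}$, so the squared differences have a favorable total sign. This leaves

$$\frac d{dt}\sum\Psi\mathcal H\le\sum\Big[\dot\Psi\mathcal H-A_j\big(q_j^2+\tfrac12q_{j-1}^2-q_jf(u_{j-1})\big)-(D_-A_j)\,q_jw_{j-2}\Big].\tag{6}$$

On unit intervals, we have the interpolation inequality

$$\max w^2\le\theta\|D_-w\|_2^2+C_\theta\|w\|_{p'}^2\qquad(\theta>0),\tag{7}$$

and $\|w\|_{p'}^2\le C\|v\|_p^p$ because $p'<2$. Also $|D_-A|\le CA$. For $\Psi=\psi(x-x_0)$, Eq. (6) therefore implies

$$\frac d{dt}\sum\Psi\mathcal H+\frac12\sum Aq^2\le C\sum A(u^2+|v|^p).\tag{8}$$

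So $q$, $w$ and $D_-w$ are bounded in $L^2((x_0,x_0+1)\times(0,T))$, uniformly in $x_0$ and $h$.

*The limit.* Denote interpolants by a superscript $h$. By the Arzelà–Ascoli theorem, a subsequence of $u^h$ converges locally uniformly to some $u$. For a cutoff $\chi\ge0$, integration by parts and the bound on $D_-w$ show that $\iint\chi w^h(v^h-u_x)\to0$. Weak convergence then gives

$$\iint\chi\big(\phi(v^h)-\phi(u_x)\big)(v^h-u_x)\to0,$$

so $v^h\to u_x$ in $L^p_{\rm loc}$. By (7), $w^h\to\phi(u_x)$ in $L^2_{\rm loc}$, while $q^h\rightharpoonup q$.

Thus condition 2 holds, and so $P(u(t))=P(u_0)$. This forces $u^h(t)\to u(t)$ strongly in $L^2$ for every $t$, and condition 1 follows by lower semicontinuity.

The right-hand side of (8), integrated over all $x_0\in\mathbb R$, is bounded. Hence its time integral is $O(1/R)$ for some $x_0\in[R,2R]$. It follows that $\limsup_h\int_{x>2R}|v^h(s)|^p\to0$ as $R\to\infty$. Along a further subsequence, we therefore have $v^h(s)\to u_x(s)$ in $L^p(-R,\infty)$ for every $R$, for $s=0$ and almost every other $s$. These are the good times. Integrating (6) from such an $s$, and using weak lower semicontinuity for the $q^2$ terms and at time $t$, gives (3).

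The limit solves the original equation as long as $\|u\|_\infty\le K$. By (4), $\int|u|^{n+2}\le C(P)\|u_x\|_p^{pn/(3m+1)}$. If $n<3m+1$, then $H$ and $P$ bound $\|u\|_\infty$ independently of $K$, and a large $K$ is never reached. This proves Theorem 1(a).

## 3. Peakompactons as minimizers

By scaling, we may assume $c=1$ from now on. Write $U=U_1$, $\xi_0=\xi_0(1)$ and $I=(-\xi_0,\xi_0)$.

### 3.1. Regarding the crest and the edges

Put $a=m|U'|^{m-1}$ and $r=\xi_0-|x|$. Equation (2) shows that $\phi(U')\in C^2(\mathbb R)$, that $aU''=U-f(U)$, and that

$$\begin{aligned}&U\asymp r^{(m+1)/(m-1)},\quad |U'|\asymp r^{2/(m-1)},\quad a\asymp r^2&&\text{near the edges},\\ &|U'|\asymp|x|^{1/m},\quad a\asymp|x|^{1-1/m}&&\text{near the crest}.\end{aligned}\tag{9}$$

In particular, $1/a$ is locally integrable on $I$, and $\int a(U'')^2<\infty$. Moreover,

$$U_c(x)=c^{1/n}U(c^\nu x),\qquad \nu=\frac{n+1-m}{np},\qquad \Lambda U:=\partial_cU_c|_{c=1}=\frac Un+\nu xU'.$$

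With $\gamma=(3m+1-n)/(np)$, we have $P(U_c)=c^\gamma P(U)$ and $H(U_c)=c^{\gamma+1}H(U)$. Multiplying the first equation in (2) by $U$ and integrating both equations gives $(\gamma+1)H(U)+\gamma P(U)=0$. Therefore

$$\frac d{dc}S_1(U_c)=\gamma(1-c)c^{\gamma-1}P(U).\tag{10}$$

Finally, let $V(v)=|v|^{(m-1)/2}v$, and write $U_\pi=U_c(\cdot-y)$ for $\pi=(c,y)$. Since $V(U')\in H^1(\mathbb R)$, the map $\pi\mapsto(U_\pi,V(U_\pi'))$ is $C^1$ into $L^2\times L^2$. Since $\Lambda U$ and $U'$ are linearly independent on any interval $J\subset I$ centered at $0$,

$$|\pi-\tilde\pi|\asymp\|U_\pi-U_{\tilde\pi}\|_{L^2(J)}\qquad\text{for }\pi,\tilde\pi\text{ near }(1,0).\tag{11}$$

### 3.2. Orbital stability for $n<3m+1$

The minimization below is a form of a classical inequality of Sz.-Nagy [26]. We include the short proof of the compactness that we need.

Let $H_*(P_0)=\inf\{H(u):P(u)=P_0\}$. It is finite by (4). It is negative, as one sees from $\theta^{1/2}U(\theta x)$ with small $\theta$. Scaling gives $H_*(P_0)=-CP_0^{1+1/\gamma}$, which is strictly concave.

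If $u_k\rightharpoonup u$ in $X$ and $P(u_k)\to P_0$, then

$$\liminf H(u_k)\ge H(u)+H_*(P_0-P(u)).\tag{12}$$

To see this, let $R_k\to\infty$ so slowly that $u_k-u\to0$ in $L^2\cap L^\infty$ on $[-2R_k,2R_k]$. Let $\tilde u_k$ be $u_k$ times a dilated cutoff that vanishes for $|x|\le R_k$ and equals $1$ for $|x|\ge2R_k$. Then $P(\tilde u_k)\to P_0-P(u)$ and $H(u_k)\ge H(u)+H(\tilde u_k)-o(1)$.

A minimizing sequence for $P_0=P(U)$ is bounded in $X$. It cannot tend to zero uniformly, because $H_*<0$. After translations, it thus has a nonzero weak limit $u$. By (12) and strict concavity, $P(u)=P_0$ and $H(u)=H_*(P_0)$, so the convergence is strong.

The minimizer solves the first equation in (2) for some multiplier $c$, and hence also the second. Integrating the second shows that $c>0$. At a nonzero critical value of $u$, the first equation gives $w_x\ne0$, so $u$ has no plateaus. By quadrature, $u$ is therefore a sum of translates of $U_c$ with disjoint supports (or of $\pm U_c$, if $F$ is even). Strict concavity allows only one summand, and the value of $P$ gives $c=1$.

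Now suppose that $u_k(0)\to U$ in $X$. For any times $t_k$, conservation of $P$ and the energy inequality make $u_k(t_k)$ a minimizing sequence, up to a vanishing error in the constraint. Continuity in $L^2$ prevents a passage from $U$ to $-U$. This proves Theorem 2(a).

## 4. Perturbations of a peakompacton

In this section $n\ge1$ is arbitrary. We show that a solution which stays near the peakompacton must shed its perturbation as radiation.

### 4.1. A relative energy inequality

Let $Q=U_c(x-y_Q(t))$, with $\dot y_Q=c$, be an exact peakompacton. Define

$$\varepsilon=u-Q,\quad W=\phi(Q_x),\quad z=w-W,\quad k=f(u)-f(Q),\quad g=k-c\varepsilon,$$

$$D=\frac{|u_x|^p-|Q_x|^p}{p}-W\varepsilon_x,\qquad e=D+\frac c2\varepsilon^2-\big[F(u)-F(Q)-f(Q)\varepsilon\big],$$

$$d=d[u,Q]=\varepsilon^2+\big(V(u_x)-V(Q_x)\big)^2.$$

By convexity and homogeneity, $0\le D\le z\varepsilon_x$ and

$$D\asymp z\varepsilon_x\asymp\big(V(u_x)-V(Q_x)\big)^2\asymp(|u_x|+|Q_x|)^{m-1}\varepsilon_x^2.\tag{13}$$

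Note that $(\int\Psi d)^{1/2}$ obeys the triangle inequality, and that $|\varepsilon_x|^p\le Cd$.

**Lemma 2.** *Given $\sigma_0\in(0,\frac12]$, there are $\delta_0>0$ and a compact interval $J\subset I$, centered at $0$, with the following property. Let $|c-1|\le\delta_0$ and $\sigma_0\le\sigma\le c$. Let $s$ be good, and suppose that $\|\varepsilon\|_X\le\delta_0$ on $[s,t]$. Then, with $\Psi=\psi(x-x_0-\sigma t)$ and $J_Q=y_Q+J$,*

$$\kappa d-C\varepsilon^2\mathbf 1_{J_Q}\le e\le Cd,\tag{14}$$

$$\Big[\int\Psi e\Big]_s^t+\kappa\int_s^t\!\!\int\Psi_x(z_x^2+d)\le C\int_s^t\!\!\int_{J_Q}\Psi_xd.\tag{15}$$

*Proof.* The bracket in $e$ is $O((Q+|\varepsilon|)\varepsilon^2)$. Both $Q$ and $|Q_x|$ are as small as we wish outside $J_Q$, if $J$ is large enough and $\delta_0$ small enough. This gives (14).

Work in the frame moving with speed $c$. There $\Psi_t=(c-\sigma)\Psi_x$ and $\varepsilon_t=\mu_x$, where

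$$\mu=cu-q=-z_x-g.$$

Put $\mathcal S_c=\mathcal H+cu^2/2$. Adding $c$ times (5) to (3) and integrating by parts gives the following inequality, understood in integrated form:

$$\frac d{dt}\int\Psi\mathcal S_c(u)\le\int\Big[(c-\sigma)\Psi_x\mathcal S_c(u)-\Psi_x\big(\tfrac32\mu^2+(f(u)-cu)\mu\big)+\Psi_{xx}w\mu\Big].$$

Since $W_x=cQ-f(Q)$, we have $e=\mathcal S_c(u)-\mathcal S_c(Q)-(W\varepsilon)_x$. Hence

$$\int\Psi e=\int\Psi\mathcal S_c(u)-\int\Psi\mathcal S_c(Q)+\int\Psi_xW\varepsilon.\tag{16}$$

We differentiate the last term by testing $\varepsilon_t=\mu_x$ with the $C^2$ function $\Psi_xW$. The result is

$$\frac d{dt}\int\Psi e\le\int\Big[(c-\sigma)\Psi_xe-\Psi_x\big(\tfrac32\mu^2+g\mu\big)+\Psi_{xx}z\mu\Big].$$

Now substitute $\mu=-z_x-g$, and integrate the term $2c\Psi_xz_x\varepsilon$ by parts. The right-hand side becomes

$$\int\Psi_x\Big[(c-\sigma)e-\tfrac32z_x^2-2cz\varepsilon_x-\tfrac12g^2-2z_xk\Big]-\int\Psi_{xx}\,z\,(z_x+k+c\varepsilon).$$

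Use $D\le z\varepsilon_x$, $|k|\le C(Q+|\varepsilon|)|\varepsilon|$, $|\Psi_{xx}|\le\Psi_x$ and Young's inequality. The expression is then at most

$$\int\Psi_x\Big[-z_x^2-cz\varepsilon_x-\tfrac14\sigma c\,\varepsilon^2+Cz^2+C(Q+|\varepsilon|)\varepsilon^2\Big].\tag{17}$$

It remains to control $z^2$ without a pointwise bound on $u_x$. The mean value theorem gives $|z|\le C(|Q_x|^{m-1}+|z|^{1-1/m})|\varepsilon_x|$. For any $\theta>0$, therefore,

$$z^2\le C\big(|Q_x|^{m-1}+\theta^{1-1/m}\big)z\varepsilon_x+4(|z|-\theta)_+^2.$$

Fix $\theta$ small and $J$ large. Outside $J_Q$, the first term is then absorbed by $cz\varepsilon_x$ in (17).

The open set $\{|z|>\theta\}$ has measure $l\le\theta^{-p'}\|z\|_{p'}^{p'}$, which is small with $\delta_0$. Poincaré's inequality on each of its components gives

$$\int\Psi_x(|z|-\theta)_+^2\le Cl^2\int\Psi_xz_x^2.$$

This term is absorbed as well, and (15) follows. ∎

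Unless stated otherwise, we take $\sigma_0=\frac12$.

**Lemma 3.** *Under the hypotheses of Lemma 2 on $[s,s+\tau]$, the quantity $N(t)^2=\int\psi(x-y_Q)\,d$ satisfies*

$$\sup_{[s,s+\tau]}N^2+\int_s^{s+\tau}\!\!\int\psi'(x-y_Q)z_x^2\le C_\tau N(s)^2.$$

*Proof.* Work in the moving frame. By (13), the local integrability of $1/a$ and the equation $\varepsilon_t=-z_{xx}-g_x$,

$$\|\varepsilon\|_{W^{1,1}(J)}+\|z\|_{L^1(J)}+\|\varepsilon_t\|_{H^{-3}(J)}\le CN.\tag{18}$$

Since $W^{1,1}(J)$ embeds compactly in $L^2(J)$, for every $\theta>0$ we have

$$\|\varepsilon(t)\|_{L^2(J)}\le\theta N(t)+C_\theta\|\varepsilon(t)\|_{H^{-3}(J)}\le\theta N(t)+C_\theta\Big(N(s)+\int_s^tN\Big).$$

Insert this in (14) and (15) with $\sigma=c$, and apply Gronwall's inequality. ∎

### 4.2. The excess and its tails

Consider global admissible solutions that satisfy

$$\|u_0-U\|_X\le\delta,\qquad \sup_{t\ge0}\inf_y\|u(t)-U(\cdot-y)\|_X\le\delta.\tag{19}$$

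For $\pi=(c,y)\in[\frac12,2]\times\mathbb R$, define

$$N_R(t;\pi)^2=\int\psi(x-y-R)\,d[u(t),U_\pi],\qquad E(t)=\min_\pi N_0(t;\pi)^2.$$

We call $E$ the *excess*. It measures the perturbation on and ahead of the wave, and discounts what has been left behind.

The distance from $U$ to $U_\pi$, measured as in $N_0$, is bounded below outside any neighborhood of $\pi=(1,0)$. Hence the minimum is attained at some $\pi(t)=(c(t),y(t))$. Moreover $c(t)=1+o(1)$, $y(0)=o(1)$ and $\|u(t)-U_{\pi(t)}\|_X=o(1)$. Here $o(1)$ refers to $\delta\to0$ and is uniform in $t$. We abbreviate $N_R(t)=N_R(t;\pi(t))$.

For each fixed $\tau$, we claim that

$$y(t)-y(s)=t-s+o(1),\qquad 0\le t-s\le\tau.\tag{20}$$

Indeed, test Eq. (1) with a compactly supported $\chi$ that equals $x-y(s)$ for $|x-y(s)|\le\tau+\xi_0+2$. While $|y(t)-y(s)|\le\tau+2$, we get

$$\int\chi u=(y(t)-y(s))\int U+o(1),\qquad \frac d{dt}\int\chi u=\int f(U)+o(1)=\int U+o(1).$$

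Continuity of $u$ in $L^2$ limits the jumps of $y$ to $o(1)$, so (20) follows. In particular, $y(t)-y(s)\ge\frac34(t-s)-1$ for all $t\ge s$.

Let $Q^s$ be the exact peakompacton that equals $U_{\pi(s)}$ at time $s$. By (20), Lemma 3 applies to $Q^s$ on any fixed time interval once $\delta$ is small. Together with (11), it gives, for good $s$ and $0\le t-s\le\tau$,

$$E(t)+\int\psi(x-y_{Q^s})\,d[u,Q^s]+\big|\pi(t)-\pi(s)-(0,c(s)(t-s))\big|^2\le C_\tau E(s).\tag{21}$$

Fix $R_0\ge2+\max_{1/2\le c\le2}\xi_0(c)$. Let $\chi$ be a smooth cutoff equal to $0$ on $(-\infty,R_0]$ and to $1$ on $[R_0+1,\infty)$. For $0<\lambda\le1$, the tail of the initial perturbation is measured by

$$\rho_\lambda(t)=\int\min\{1,e^{\lambda(x-t/4)}\}\,d[u_0,U].$$

This function decreases to $0$ and satisfies $\rho_\lambda(t-s)\le e^{\lambda s/4}\rho_\lambda(t)$ for $s\ge0$.

**Lemma 4.** *Assume (19) with $\delta$ small, and put $\bar E=\limsup_{t\to\infty}E(t)$. Then*

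$$N_R(t)^2\le C\rho_\lambda(t)+Ce^{-R}\sup_{s\le t}e^{-(t-s)/8}E(s)\qquad(R\ge0),\tag{22}$$

$$\limsup_{t\to\infty}\int_{y(t)-R-1}^{y(t)-R}u^2\le Ce^{-R}\bar E\qquad(R\ge R_0+2).\tag{23}$$

*The constants are independent of $\delta$, $\lambda$ and $R$.*

*Proof of (22).* Use the weight $\Psi=\psi(x-\ell(s))$, where $\ell(s)=y(t)+R-(t-s)/2$. Then $\ell(s)-y(s)\ge R+(t-s)/4-1$.

Partition $[0,t]$ by good times $0=s_0<s_1<\dots$, followed by $t$. We take the gaps to be at most $1$, with at most three points in any unit interval. On $[s_i,s_{i+1}]$, take $Q=Q^{s_i}$ and set

$$G_i=\int\Psi\Big[e+\tfrac12(1-c(s_i))\,\chi(x-y_Q)u^2\Big].$$

For $x\ge y_Q+R_0+2$, the bracket equals $\mathcal S_1(u)$. There it is independent of $i$ and comparable to $d$. By (21), the remaining region contributes $O(\epsilon_i)$, where $\epsilon_i=e^{-R-(t-s_i)/4}E(s_i)$.

We differentiate $G_i$ using (15) and (5). In the terms coming from (5), derivatives of $\chi$ contribute $O(\epsilon_i)$. The other terms are $o(1)\int\Psi_xd$, because $c(s_i)=1+o(1)$, and they are absorbed by the left-hand side of (15). Thus $G_i$ increases by at most $C\epsilon_i$ on its interval. Passing from $G_i$ to $G_{i+1}$ also costs at most $C\epsilon_i$.

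Finally, $\ell(0)\ge t/4-2$, so $G_0(0)\le C\rho_\lambda(t)+C\epsilon_0$. Summing over $i$ gives (22).

*Proof of (23).* Let $\tilde y$ be the piecewise linear interpolant of $y$ at integer times. Fix $s$, and in (5) take

$$\Xi=\psi(\ell(t)-x)\,\chi(\tilde y(t)-x),\qquad \ell(t)=y(s)-R+(t-s)/2.$$

On the support of $\Xi$, the solution is small and $U_{\pi(t)}=0$. The terms without derivatives of $\chi$ have a nonnegative sum, because $|uw|\le|u_x|^p+|u|^p$ and $p>2$. The others are $O(e^{\ell(t)-y(t)}E(t))$. Hence

$$\int\Xi u^2(t)\ge\int\Xi u^2(s)-Ce^{-R}\sup_{t'\ge s}E(t').$$

Let $M(R')=\liminf_{t\to\infty}\int_{x<y(t)-R'}u^2$, which decreases to a limit $M_\infty$ as $R'\to\infty$. Since $y(t)-\ell(t)\to\infty$, the lower limit of the left-hand side is at most $M_\infty$. Letting $s\to\infty$, we obtain, for $R'>R+1$,

$$M_\infty\ge\psi(R'-R)M(R')+\frac12\limsup_{s\to\infty}\int_{y(s)-R-1}^{y(s)-R}u^2-Ce^{-R}\bar E.$$

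Letting $R'\to\infty$ proves (23). ∎

### 4.3. Rigidity of the linearized flow

On $I$, the linearized equation is $\varepsilon_t=\mu_x$ with

$$\mu=L\varepsilon=-(a\varepsilon_x)_x+(1-U^n)\varepsilon.$$

Let $\mathcal V$ be the space of locally absolutely continuous functions on $I$ with $\int(a\varepsilon_x^2+\varepsilon^2)<\infty$. Let $\mathcal L$ be the bilinear form of $L$ on $\mathcal V$.

We repeatedly use the following observation: a function bounded by $r$ times an integrable function tends to zero along a sequence at each edge. Since $a\asymp r^2$ there, it shows that $\mathcal L(\varepsilon,\tilde\varepsilon)=\int(L\varepsilon)\tilde\varepsilon$ whenever $\varepsilon,\tilde\varepsilon\in\mathcal V$ and $L\varepsilon\in L^2$.

From (2) and (9), $U'$ and $\Lambda U$ belong to $\mathcal V$, and

$$LU'=0,\qquad L\Lambda U=-U,\qquad \int U\Lambda U=\gamma P(U).$$

The kernel of $L$ in $\mathcal V$ is spanned by $U'$. Indeed, if $L\varepsilon=0$, the constant Wronskian $a(\varepsilon U''-\varepsilon_xU')$ vanishes by the observation above. So $\varepsilon/U'$ is constant on each side of the crest. The two constants agree because $a\varepsilon_x$ is continuous and $aU''$ has a nonzero limit at $0$.

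Changes of speed and position generate the solutions

$$\mathcal K=\{\alpha\Lambda U+(\beta-\alpha t)U':\ \alpha,\beta\in\mathbb R\}.$$

**Lemma 5.** *Let $\varepsilon\in L^\infty_{\rm loc}(\mathbb R;\mathcal V)$ and $\mu=L\varepsilon\in L^2_{\rm loc}(\mathbb R;L^2(I))$. Suppose that their extensions by zero satisfy $\varepsilon_t=\mu_x$ for $x>-\xi_0$, and that*

$$\sup_{t_0\in\mathbb R}\ \inf_{K\in\mathcal K}\|\varepsilon-K\|_{L^\infty(t_0,t_0+1;\mathcal V)}<\infty.\tag{24}$$

*If the extensions satisfy $\varepsilon_t=\mu_x$ for all $x$, or if $n\ne3m+1$, then $\varepsilon\in\mathcal K$.*

*Proof.* After mollifying in time, we may assume that $\varepsilon$ is smooth in $t$, and that (24) holds jointly for $\varepsilon$ and any finite number of its time derivatives. Then $\mu\in H^1(I)$, $\mu_x=\varepsilon_t\in\mathcal V$ and $\mu(\xi_0)=0$. Also $\int\mu U'=\mathcal L(\varepsilon,U')=0$.

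*Step 1: the case $\mu(-\xi_0,t)\equiv0$.* This covers the first alternative. Define

$$\omega=-U'/U,\qquad Y(t)=\frac12\int\omega\mu^2.$$

Since $|\omega|\le C/r$, Hardy's inequality gives $\mu/r\in L^2$ and $|Y|\le C\|\mu_x\|_2^2$. Adding a multiple of $U$ to $\mu$ does not change $Y$, because $\int\mu U'=0$. By (24), $Y$ is therefore bounded.

Let $\Theta=(U/U(0))^n\in[0,1]$, $A=a\omega$ and $B=a\omega'$. From (2),

$$A\omega=\frac p2(1-\Theta),\qquad B=\frac{m-1}2+\frac{n+1-m}2\,\Theta,$$

$$b:=\frac{A'}2+B=\frac{m-1}4(1-\Theta)+\frac{n(m+2)}4\,\Theta\ \ge\ \kappa>0.$$

In particular, $B$ is bounded, and so $\omega\mu\in\mathcal V$. Using $\Theta'=-n\omega\Theta$, one checks that

$$(A\omega^2)'=2b\omega^2,\qquad B'+A\omega^2-2b\omega=(1-U^n)\omega.$$

These two relations give, almost everywhere,

$$a\mu_{xx}(\omega\mu)_x+(1-U^n)\omega\mu\mu_x=-b(\mu_x+\omega\mu)^2+\Big[\tfrac12A\mu_x^2+B\mu\mu_x+\tfrac12A\omega^2\mu^2\Big]_x.$$

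The bracket is locally absolutely continuous, also at the crest. It is bounded by $Cr(\mu_x^2+\mu^2/r^2)$, so it leaves no boundary term. Since $\mu_t=L\mu_x$, we obtain the virial identity

$$\dot Y=\mathcal L(\mu_x,\omega\mu)=-\int b\,(\mu_x+\omega\mu)^2.\tag{25}$$

Write $\mu=U(\theta_0(t)+\theta)$ with $\theta=0$ at $x=0$. Then $\mu_x+\omega\mu=U\theta_x$, and

$$Y=\frac12\int\omega U^2\theta^2=\frac12\int U^2\theta\theta_x.$$

As $U$ decreases with $|x|$, we have $|U\theta|\le\int_IU|\theta_x|$. Hence $|Y|\le C\int U^2\theta_x^2$, and (25) gives $\dot Y\le-\kappa|Y|$.

A function that is bounded on $\mathbb R$ and satisfies this inequality vanishes. So $\mu=\theta_0(t)U$, and thus $\varepsilon=-\theta_0(t)\Lambda U+\beta(t)U'$. The equation $\varepsilon_t=\mu_x$ forces $\dot\theta_0=0$ and $\dot\beta=\theta_0$. That is, $\varepsilon\in\mathcal K$.

*Step 2: the case $\gamma\ne0$.* The integral $\int\varepsilon U$ is constant, since its derivative is $-\int\mu U'$. Subtracting an element of $\mathcal K$, we make it zero.

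Pairing with $U$ then bounds the coefficient $\alpha$ in (24). Thus $\varepsilon$ is bounded in $\mathcal V$ modulo $U'$, its time derivatives are bounded in $\mathcal V$, and $\mu$ is bounded in $H^1(I)$. The quantity $\Gamma=\frac12\mathcal L(\varepsilon,\varepsilon)=\frac12\int\mu\varepsilon$ is therefore bounded, and

$$\dot\Gamma=\int\mu\mu_x=-\tfrac12\mu(-\xi_0,t)^2.$$

Hence $\mu(-\xi_0,\cdot)\in L^2(\mathbb R)$.

Take $t_i\to+\infty$ or $t_i\to-\infty$, and subtract suitable constant multiples of $U'$ from $\varepsilon(\cdot+t_i)$. A subsequence converges weakly in $\mathcal V$ at each time, while $\mu(\cdot+t_i)$ converges uniformly on $\bar I$ at each time. The limit satisfies the hypotheses of Step 1 and is orthogonal to $U$. It is therefore a multiple of $U'$, and so $\Gamma(t_i)\to0$.

The monotone function $\Gamma$ thus vanishes at both ends of $\mathbb R$. Hence $\mu(-\xi_0,t)\equiv0$, and Step 1 applies. ∎

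### 4.4. Decay of the excess

We now transfer Lemma 5 to the nonlinear equation.

**Lemma 6.** *There is no sequence of solutions $u_j$ satisfying (19) with $\delta_j\to0$, and of times $T_j\to\infty$, such that $\eta_j^2:=E_j(T_j)>0$ and the following hold, with a constant $C$ independent of $\tau>0$ and of the integer $R$.*

*(i) For $R\ge0$,*

$$\limsup_j\ \eta_j^{-2}\sup_{|t-T_j|\le\tau}N_{j,R}(t)^2\le Ce^{-R}.$$

*(ii) Either $n\ne3m+1$, or, for $R\ge R_0+2$,*

$$\limsup_j\ \eta_j^{-2}\sup_{|t-T_j|\le\tau}\int_{y_j(t)-R-1}^{y_j(t)-R}u_j^2\le Ce^{-R}.$$

*Proof.* Suppose that such a sequence exists. Shift $T_j$ to $0$, and pass to the frame in which $Q_j:=Q^{T_j}$ is at rest and centered at the origin. Then $Q_j\to U$ in $C^1$, and $\eta_j\to0$. Put

$$\varepsilon_j=\frac{u_j-Q_j}{\eta_j},\qquad z_j=\frac{\phi(\partial_xu_j)-\phi(Q_j')}{\eta_j}.$$

*Step 1: the linear limit.* Apply (21) from a good time before any given bounded interval, and use (i) with $R=0$. This shows that $\int\psi\,d[u_j,Q_j]=O(\eta_j^2)$ on that interval. By Lemma 3, $z_j$ is bounded in $L^2_{\rm loc}(\mathbb R;H^1_{\rm loc})$.

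Along a subsequence, $\varepsilon_j\rightharpoonup\varepsilon$ and $z_j\rightharpoonup z$. The bound (18) holds on every compact $J'\subset I$, so

$$\varepsilon_j\to\varepsilon\quad\text{in }C_{\rm loc}(\mathbb R;L^2(J')).\tag{26}$$

By (13) and (9), the functions $\varepsilon_j(t)$ are equicontinuous on $J'$, including at the crest. Lower semicontinuity then gives $\varepsilon\in L^\infty_{\rm loc}(\mathbb R;\mathcal V)$.

To identify $z$, note that $|\phi(v)-\phi(v_0)-\phi'(v_0)(v-v_0)|\le C(V(v)-V(v_0))^2$ for $v_0$ in a compact subset of $\mathbb R\setminus\{0\}$. So $z_j-\phi'(Q_j')\partial_x\varepsilon_j=O(\eta_j)$ in $L^1$ on compact subsets of $I\setminus\{0\}$. On compact sets outside $\bar I$, we have $\int|z_j|^{p'}=O(\eta_j^{2-p'})\to0$. Thus $z=a\varepsilon_x$ in $I$ and $z=0$ outside. The limit equation, valid on the whole plane, is

$$\varepsilon_t=\mu_x,\qquad \mu=-z_x+(1-U^n)\varepsilon\in L^2_{\rm loc}.$$

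Outside $I$, it reduces to the transport equation $\varepsilon_t=\varepsilon_x$. By (i), $\int_{x>R}\varepsilon(t)^2\le Ce^{-R}$ for large $R$, uniformly in $t$. Following the characteristics backward gives $\varepsilon=\mu=0$ for $x>\xi_0$. If $n=3m+1$, we use (ii) and follow them forward to get $\varepsilon=\mu=0$ for $x<-\xi_0$ as well.

Given $t_0$, choose good times $s_j\in[t_0-1,t_0]$. A subsequence of $(Q^{s_j}-Q_j)/\eta_j$ converges to some $K\in\mathcal K$. By (21) with $\tau=2$ and by (i), $\varepsilon-K$ is bounded in $\mathcal V$ on $(t_0,t_0+1)$, with a bound independent of $t_0$. This is (24). Lemma 5 now yields

$$\varepsilon=\alpha\Lambda U+(\beta-\alpha t)U'\quad\text{on }I.$$

*Step 2: a better approximation.* Let $\tilde Q_j$ be the exact peakompacton whose speed exceeds that of $Q_j$ by $\alpha\eta_j$, and whose center at $t=0$ is $-\beta\eta_j$. Tildes denote unnormalized quantities relative to $\tilde Q_j$.

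By (26), $\tilde\varepsilon_j=o(\eta_j)$ in $C_{\rm loc}(\mathbb R;L^2(J'))$. By Lemma 3, $\tilde z_j=O(\eta_j)$ in $L^2_{\rm loc}(\mathbb R;H^1_{\rm loc})$. Let $\chi_1\ge0$ be a cutoff supported in $I$ and equal to $1$ on a neighborhood of $J$. On any bounded time interval,

$$\iint\chi_1\tilde z_j\,\partial_x\tilde\varepsilon_j=-\iint(\chi_1\tilde z_j)_x\,\tilde\varepsilon_j=o(\eta_j^2).$$

In view of (13), $\iint\chi_1\tilde d_j=o(\eta_j^2)$.

Fix an integer $R\ge1$, and choose good times $s_j\in[-3R-1,-3R]$. Apply Lemma 2 to $\tilde Q_j$ on $[s_j,0]$. Use the weight that has speed $\frac12$ in the original frame and is centered on $\tilde Q_j$ at $t=0$. All terms localized in $J_{\tilde Q_j}$ are $o(\eta_j^2)$, so

$$\eta_j^2\le\int\Psi\tilde d_j(0)\le C\int\Psi\tilde d_j(s_j)+o(\eta_j^2).$$

At time $s_j$, the center of the weight lies at least $R$ ahead of $y_j(s_j)$. Both $U_{\pi_j(s_j)}$ and $\tilde Q_j(s_j)$ are within $C\eta_j$ of $u_j(s_j)$ in $L^2(J)$, where $C$ is independent of $R$ for large $j$. By (11), their parameters differ by at most $C\eta_j$. The triangle inequality and (i) then give

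$$\int\Psi\tilde d_j(s_j)\le Ce^{-R}\eta_j^2+o(\eta_j^2).$$

Hence $1\le Ce^{-R}$, which is false for large $R$. ∎

**Proposition.** *There is $\delta>0$ such that (19) implies $E(t)\to0$. If $n\ne3m+1$, there are also $\lambda,C>0$ such that $E(t)\le C\rho_\lambda(t)$ for all $t\ge0$.*

*Proof.* If the first claim fails, there are solutions with $\delta_j\to0$ and $\bar E_j>0$. By (22), $\limsup_tN_{j,R}(t)^2\le Ce^{-R}\bar E_j$. Choose $T_j\ge2j$ with $E_j(T_j)\ge\bar E_j/2$. Take it so late that this bound and (23) hold, with doubled constants, for all $t\ge T_j-j$ and all integers $R\le j$ in their respective ranges. This contradicts Lemma 6.

Suppose that the second claim fails with $\delta=\lambda=1/j$ and $C=j$, for every $j$. Let $\hat\rho_j$ be the function $\rho_{1/j}$ of the solution $u_j$, plus a positive constant. We take the constant so small that

$$M_j=\sup_tE_j(t)/\hat\rho_j(t)>j.$$

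Note that $M_j$ is finite. Choose $T_j$ with $\eta_j^2=E_j(T_j)\ge\frac12M_j\hat\rho_j(T_j)$. Then, for all $t\ge0$,

$$E_j(t)\le2\eta_j^2e^{(T_j-t)_+/(4j)},\qquad \hat\rho_j(t)\le\frac2j\,\eta_j^2e^{(T_j-t)_+/(4j)}.$$

Since $E_j(0)\le\hat\rho_j(0)$, Eq. (21) forces $T_j\to\infty$. Now (22) gives condition (i), again contradicting Lemma 6. ∎

## 5. Long-time behavior of perturbed peakompactons

### 5.1. $n<3m+1$

Theorem 2(a) supplies (19), so the Proposition applies. We may assume $\sigma\le\frac12$, and we now use Lemma 2 with $\sigma_0=\sigma/2$.

*Proof of Theorem 2(b).* For good $s$ and $R>0$, take $\Psi=\psi(x-\ell(t))$ with $\ell(t)=y(s)-R+\sigma(t-s)/2$. This line stays behind the wave, with $y(t)-\ell(t)\ge R+(t-s)/4-1$.

Partition $[s,t]$ as in Lemma 4. On each piece, apply (15) and (16) with the unit-speed wave that starts from $y(s_i)$. On the support of that wave, $\Psi_x$ and $1-\Psi$ are $O(e^{\ell-y})$. Summing the errors gives

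$$\int\Psi\mathcal S_1(u(t))\le\int\Psi\mathcal S_1(u(s))+Ce^{-R}.$$

Away from the wave, $\mathcal S_1(u)\ge\kappa(u^2+|u_x|^p)$. For large $t$, we have $\Psi\ge\frac12$ on $x\ge\sigma t$. Also $\int\Psi\,d[u(s),U_{\pi(s)}]\le e^RE(s)\to0$. Let $t\to\infty$, then $s\to\infty$, then $R\to\infty$. By (21), the restriction to good $s$ is immaterial, and we find

$$\limsup_{t\to\infty}\Big[S_1(U_{c(t)})+\kappa\int_{\sigma t}^{y(t)-R_0}(u^2+|u_x|^p)\Big]\le\liminf_{s\to\infty}S_1(U_{c(s)}).$$

Thus the integral tends to zero and $S_1(U_{c(t)})$ converges. By (21), the limit points of $c(t)$ form an interval. By (10), this interval is a single point $c_+$. Equation (21) also gives $y(t)/t\to c_+$. The convergence on $x>y(t)-R_0$ follows from $E(t)\to0$. ∎

*Proof of Theorem 2(c).* Decreasing $\lambda$ so that $\lambda\le\theta$, we have $E(t)\le C\rho_\lambda(t)=O(e^{-\lambda t/4})$. Summing (21) shows that $c(t)-c_+$ and $y(t)-c_+t-y_+$ decay exponentially, for some $y_+$. Let $Q=U_{c_+}(x-c_+t-y_+)$. Then $\int\psi(x-y_Q)\,d[u,Q]$ decays exponentially too.

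For large $t$, apply Lemma 2 to $Q$, starting from a good time within $1$ of $\sigma t/4$. Use the weight of speed $\sigma/2$ that is centered at $x=\sigma t$ at time $t$. At the starting time, its center lies ahead of $Q$. The initial term and all terms localized in $J_Q$ are therefore exponentially small in $t$. Hence so is $\int_{x>\sigma t}d[u,Q]$. ∎

*Proof of Theorem 2(d).* Let $x_+(t)=c_+t+y_++\xi_0(c_+)$. By (c) and (4), $u-Q$ is exponentially small in $L^\infty\cap L^p$ on $x>\sigma t$. Since $Q$ vanishes like a power at its edge, $\zeta(t)\ge x_+(t)-Ce^{-\lambda t}$ for some $\lambda>0$.

Put $G=(\zeta-x_+)_+$, which is finite by Theorem 1(b). For large $t_0$, Lemma 1 with speed $c_+$ gives, after decreasing $\lambda$,

$$G(t)\le G(t_0)+Ce^{-\lambda t_0}\qquad(t\ge t_0).\tag{27}$$

In particular, $G$ is bounded for large times.

Next apply Lemma 1 with speed $c_+/2$, starting from the point $x_+(t_0)+G(t_0)$. The edge $x_+$ overtakes this line at $t_1=t_0+2G(t_0)/c_+\le t_0+C$. Consequently, $G(t_1)\le Ce^{-\lambda t_0}$. Restarting (27) at $t_1$ gives $G(t)=O(e^{-\lambda t})$. ∎

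### 5.2. $n\ge3m+1$

*Proof of Theorem 3.* We have

$$\theta^{-m}\frac d{d\theta}S_1(\theta U)=\int|U'|^p+\theta^{1-m}\int U^2-\theta^{n+1-m}\int Uf(U).$$

The right-hand side is strictly decreasing in $\theta$ and vanishes at $\theta=1$. Hence $S_1(\theta U)<S_1(U)$ for all positive $\theta\ne1$.

Suppose that a solution with $u_0=\theta U$ satisfies (19), with the $\delta$ of the Proposition. Then $E(t)\to0$, and $\mathcal S_1(u)\ge0$ away from the wave. As $t\to\infty$, it follows that

$$S_1(\theta U)\ge S_1(u(t))\ge S_1(U_{c(t)})-o(1)\ge S_1(U)-o(1).$$

The last step uses (10) with $\gamma\le0$. This is a contradiction. ∎

### 5.3. Example: an overtaking collision

Let $n<3m+1$, and let $u_0=U_{c_1}+U_{c_2}(\cdot-x_2)$, with disjoint supports and the slower wave in front. Since $\|U_{c_2}\|_X\to0$ as $c_2\to0$, Theorem 2 applies once $c_2/c_1$ is small enough, whatever the separation. Every global admissible solution therefore emerges from the collision as a leading peakompacton. The convergence is exponential, and the front is sharp.

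The final speed satisfies

$$c_1\le c_+\le(c_1^\gamma+c_2^\gamma)^{1/\gamma}.\tag{28}$$

Indeed, let $P_1$, $P_2$ and $P_+$ be the momenta of the three waves. Since $u(\cdot+y(t),t)\rightharpoonup U_{c_+}$, we have $P_+\le P_1+P_2$, which is the upper bound. By (12),

$$H_*(P_1)+H_*(P_2)\ge H_*(P_+)+H_*(P_1+P_2-P_+).$$

By strict concavity, the right-hand side is strictly decreasing in $P_+$ for $P_+\ge(P_1+P_2)/2$. Both $P_+$ and $P_1$ lie in this range, so $P_+\ge P_1$.

For $K^\#(1,3)$, the exponent in (28) is $\gamma=9/4$. The inequality $c_+\ge c_1$ parallels a result of Martel & Merle for generalized KdV collisions [27]. It is also consistent with the simulation in Ref. [1], where only the slower wave visibly lost height. Our smallness condition is not explicit, so we do not claim that it covers the ratio $c_2/c_1=1/2$ used there.

## 6. Conclusion

We have constructed finite-energy solutions of the $K^\#(n,m)$ equations and shown that their peakompactons are stable if and only if $n<3m+1$. In the stable range, a perturbation is swept through the trailing edge, and the wave relaxes to a nearby peakompacton. The relaxation is exponential when the perturbation decays exponentially on the right. For data that vanish far to the right, the leading edge of the limiting wave becomes the front of the whole solution, up to an exponentially small error.

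Several questions remain. We have not proved uniqueness of admissible solutions, or determined when they conserve energy. The decay rate comes from a compactness argument and is not explicit. Finally, it is open whether the unstable solutions blow up, and whether every collision of two peakompactons is inelastic.
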